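# The Secrecy Capacity Region of the Two-User Gaussian Multiple Access Wire-Tap Channel with a Weak Wire-Tapper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the degraded Gaussian multiple access wire-tap channel (GMAC-WT), whose secrecy sum capacity was found by Tekin and Yener. For two users and a wire-tapper whose gain is at least 20 dB below that of the intended receiver, we determine the whole secrecy capacity region, for every pair of transmit powers. Gaussian codebooks are optimal, provided that the users may vary their powers according to a common schedule. When one user is weak enough, the schedule is necessary, and the constant-power region of Tekin and Yener is strictly smaller than the capacity region. The converse rests on a Fisher information inequality for two signals that share the same Gaussian noise. For any number of users, the result also gives the exact tradeoff between the total rates of two complementary groups.

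## I. Introduction

Information theoretic secrecy goes back to Shannon [1]. Wyner [2] showed that a receiver with a better channel than the wire-tapper can be reached secretly without a key. Leung-Yan-Cheong and Hellman [3] found the secrecy capacity of the Gaussian channel, and Csiszár and Körner [4] removed the assumption of degradedness.

Tekin and Yener [5] introduced the GMAC-WT. For a degraded wire-tapper they found the secrecy sum capacity, together with an achievable region in which each user's codeword helps to hide the others. They treated general gains in [6], and Yassaee and Aref [7] gave an inner bound with a time-sharing variable under strong secrecy. Ekrem and Ulukus [8] derived multi-letter outer bounds for weak wire-tappers and located the Gaussian region to within half a bit along the rate axes. Tang, Liu, Spasojević and Poor [9] studied the case in which one user only helps. For general gains, structured codes can outperform Gaussian ones [10].

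The sum-rate bound of [5] leaves open how the sum can be divided between the users. Answering this requires a lower bound on what one user leaks when the other user's signal, which masks it, is arbitrary.

In this paper, we find the two-user secrecy capacity region at all powers when the wire-tapper's relative gain satisfies $h\le 1/100$. The rate bounds for Gaussian inputs are not concave in the powers, so the answer involves power control. A similar effect appears in Costa's scheme for the Z-interference channel [11]. The converse must therefore be tight at several different Gaussian inputs at once.

Our tools are the projection of score functions due to Stam and Blachman [12], the orthogonal decomposition of scores used in [13], [14], and Hermite expansions, which Abbe and Zheng [15] applied to Gaussian networks. The new step is Lemma 5. It controls the correlation created by shared noise, in the eigenbasis of one user's Fisher information matrix.

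Logarithms are natural and rates are in nats. We write $|\cdot|$ for the Euclidean norm and $\|U\|^2=\mathbb E|U|^2$. For a random vector $U$ in $\mathbb R^n$, $\mathcal H(U)$ is twice its differential entropy minus $n\ln(2\pi e)$.

## II. System Model and Problem Statement

We use the standard form of [5], with wire-tapper gain $0<h<1$. Put $\sigma=1/h$, and let $(N_t)_{t\ge0}$ be a standard Brownian motion in $\mathbb R^n$, independent of the inputs. After the wire-tapper's signal is divided by $\sqrt h$, the receiver and the wire-tapper observe
$$Y=X_1+X_2+N_1,\qquad Z=X_1+X_2+N_\sigma .$$
The messages $W_1,W_2$ are independent and uniform. User $k$ encodes $W_k$ with private randomness, subject to $|X_k|^2\le nP_k$. We assume $P_1,P_2>0$ and write $P=(P_1,P_2)$.

### A. The Secrecy Capacity Region

**Definition 1.** A pair $(R_1,R_2)$ is *achievable* if there are codes whose rates tend to $(R_1,R_2)$, whose average error probability at the receiver tends to zero, and for which $\frac1nI(W_1,W_2;Z)\to0$. The closure of the set of achievable pairs is $\mathcal C(P)$.

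This is perfect collective secrecy, the case $\delta=1$ of [5].

### B. Some Preliminary Definitions

Let
$$g(u)=\ln\frac{\sigma(1+u)}{\sigma+u},\qquad \ell(u,c)=\ln\frac{c}{c-u}.$$
The function $g$ is increasing and concave. For powers $p=(p_1,p_2)\ge0$ and $k=1,2$, put
$$f_k(p)=\tfrac12\big[\ln(1+p_k)-\ell(p_k,\sigma+p_1+p_2)\big],\qquad f_{12}(p)=\tfrac12g(p_1+p_2).$$
These functions are nonnegative and nondecreasing in each power, and $f_1+f_2\ge f_{12}$.

A *schedule* is a random pair $p\ge0$ that takes finitely many values and satisfies $\mathbb Ep\le P$. Let $\mathcal G(P)$ be the closure of the union, over all schedules, of the regions
$$\{R\ge0:\ R_1\le\mathbb Ef_1(p),\ \ R_2\le\mathbb Ef_2(p),\ \ R_1+R_2\le\mathbb Ef_{12}(p)\}.\tag{1}$$
The set $\mathcal G(P)$ is convex, since schedules can be mixed. The constant schedule $p=P$ gives the collective-secrecy region of [5, Theorem 2].

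## III. Achievable Secrecy Rate Region

The following is the coding scheme of [5] run on a schedule; see also [7].

**Theorem 1.** For every $h<1$, $\mathcal G(P)\subseteq\mathcal C(P)$.

*Proof.* Fix a schedule and a pair $R$ in (1). With $p_{12}=p_1+p_2$, define for $S\in\{1,2,12\}$
$$C^M_S=\tfrac12\mathbb E\ln(1+p_S),\qquad C^W_S=\tfrac12\mathbb E\ln(1+hp_S).$$
Choose $D_1$ with
$$\max\{C^W_{12}-C^W_2,\ C^W_{12}-C^M_2+R_2\}\le D_1\le\min\{C^W_1,\ C^M_1-R_1\}.$$
This is possible by (1) and the subadditivity of $C^M$ and $C^W$. Put $D_2=C^W_{12}-D_1$. Then $D$ lies in the multiple access region defined by the $C^W_S$, and $R+D$ lies in the one defined by the $C^M_S$.

Reduce the powers and the positive rates slightly. Divide the block into segments according to the schedule, and draw independent Gaussian codebooks with the scheduled variances. Each codeword of user $k$ is indexed by a message of rate $R_k$ and a uniform dummy index of rate $D_k$. The vanishing fraction of codewords that violate the power constraint is replaced by zero.

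By the multiple access coding theorem [16], the receiver can decode all indices, and a wire-tapper who knows the messages can decode the dummy indices. Averaging over codebooks and using Fano's inequality,
$$I(W_1,W_2;Z)=I(X_1,X_2;Z)-I(X_1,X_2;Z\mid W_1,W_2)\le n(C^W_{12}-D_1-D_2)+o(n).$$
The last bracket vanishes as the reduction tends to zero. ∎

## IV. Secrecy Capacity Region

**Theorem 2.** If $h\le1/100$, then $\mathcal C(P)=\mathcal G(P)$ for all $P_1,P_2>0$.

We reduce the converse to an entropy inequality. We then prove that inequality separately for $P_1$ above and below $h/(1-h)$.

### A. Reduction to an Entropy Inequality

Write
$$A_t=X_1+N_t,\qquad B_t=X_2+N_t,\qquad Z_t=X_1+X_2+N_t .$$
For $\theta\in[0,1]$, define
$$\Phi_\theta=\theta\big[\mathcal H(A_1)+\mathcal H(B_\sigma)-\mathcal H(Z_\sigma)\big]+(1-\theta)\big[\mathcal H(Z_1)-\mathcal H(Z_\sigma)+n\ln\sigma\big].$$
For white Gaussian inputs with powers $p$, this equals $n\varphi_\theta(p)$, where $\varphi_\theta=2\theta f_1+2(1-\theta)f_{12}$. Let $\mathcal V_\theta(P)$ be the supremum of $\mathbb E\varphi_\theta(p)$ over schedules. It is finite, concave and nondecreasing in $P$.

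**Theorem 3.** Let $h\le1/100$. If $X_1,X_2$ are independent random vectors in $\mathbb R^n$ with $\|X_k\|^2\le nP_k$, then $\Phi_\theta\le n\mathcal V_\theta(P)$ for every $\theta\in[0,1]$.

*Proof of Theorem 2, given Theorem 3.* Let $R$ be achievable. Fano's inequality, secrecy and degradedness give, up to terms $o(n)$,
$$nR_1\le I(W_1;Y\mid Z)\le I(X_1;Y\mid Z)=I(X_1;Y)-I(X_1;Z)\le I(X_1;Y\mid X_2)-I(X_1;Z).$$
In the same way, $n(R_1+R_2)\le I(X_1,X_2;Y)-I(X_1,X_2;Z)+o(n)$. Multi-letter bounds of this kind appear in [5], [8]. Combining them with weights $\theta$ and $1-\theta$, and applying Theorem 3, gives
$$R_1+(1-\theta)R_2\le\tfrac12\mathcal V_\theta(P).\tag{2}$$

Fix $\mu\in[0,1]$. For any schedule, region (1) contains the point with first coordinate $\min\{\mathbb Ef_1,\mathbb Ef_{12}\}$ and coordinate sum $\mathbb Ef_{12}$. The value of $R_1+\mu R_2$ at this point is $\min_{0\le\theta\le1-\mu}\frac12\mathbb E\varphi_\theta$. The pairs $(\mathbb Ef_1,\mathbb Ef_{12})$ form a bounded convex set. By the minimax theorem, there is therefore a $\theta\le1-\mu$ with
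$$\max_{R'\in\mathcal G(P)}(R_1'+\mu R_2')\ge\tfrac12\mathcal V_\theta(P)\ge R_1+\mu R_2,$$
where the last step is (2). The same holds with the users exchanged. Since $\mathcal G(P)$ is closed, convex and closed under lowering rates, $R\in\mathcal G(P)$. ∎

### B. Scores and Effective Powers

From now on the inputs are centered. This changes no entropy and does not increase their powers. Put $v_k=\|X_k\|^2/n$ and $v=(v_1,v_2)$.

Let $T=U+N_t$, where $t>0$ and $U$ is centered, square integrable and independent of the noise. The *score* $\rho_T$ is minus the gradient of the log-density, evaluated at $T$, and $J(T)=\mathbb E\rho_T\rho_T^{\mathsf T}$. In a given orthonormal basis, define the *effective power*
$$Q_i(U,t)=\frac1{J_{ii}(U+N_t)}-t .$$
We use four standard facts [12], [14], [15].

* **(F1)** $\frac{d}{dt}\mathcal H(U+N_t)=\operatorname{tr}J(U+N_t)$, and $\mathcal H(U+N_t)-n\ln t\to0$ as $t\to\infty$.
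* **(F2)** $\mathbb E\rho_T=0$, $\mathbb E\rho_TT^{\mathsf T}=I$, and $\mathbb E[N_u\mid T]=u\rho_T$ for $u\le t$. If $T'$ is independent of $T$, then $\rho_{T+T'}=\mathbb E[\rho_T\mid T+T']$.
* **(F3)** $0\le Q_i(U,t)\le\operatorname{Var}U_i$. The effective power does not decrease when $t$ increases, or when an independent vector is added to $U$.
* **(F4)** Let $u\le t$, and let $F(N_u)$ and $G(N_t)$ be square integrable. If one of them is orthogonal to all polynomials of degree less than $k$ in its argument, then $|\mathbb EFG|\le(u/t)^{k/2}\|F\|\|G\|$.

Fact (F4) is Mehler's formula. Fact (F3) follows from (F2). For example, to obtain monotonicity in $t$, project $\rho_{T,i}/J_{ii}(T)+(N_{t'}-N_t)_i$ onto functions of $U+N_{t'}$, where $t'>t$.

By (F3), $J_{ii}(Z_t)\ge1/(t+Q_i(X_1+X_2,\sigma))$ for $t\le\sigma$. Integrating with (F1), we get in any basis
$$\mathcal H(Z_1)-\mathcal H(Z_\sigma)+n\ln\sigma\le\sum_ig\big(Q_i(X_1+X_2,\sigma)\big)\le ng(v_1+v_2).\tag{3}$$
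This is the sum-rate converse of [5], and it proves Theorem 3 for $\theta=0$.

### C. User 1 Above the Threshold

**Lemma 4.** For every $h<1$ and every $p\ge0$ with $p_1\ge h/(1-h)$,
$$\Phi_\theta\le n\big[\varphi_\theta(p)+\nabla\varphi_\theta(p)\cdot(v-p)\big].$$

*Proof.* By (3) and the concavity of $g$, it suffices to take $\theta=1$. Put
$$a=1+p_1,\qquad b=\sigma+p_2,\qquad c=\sigma+p_1+p_2 .$$
Let $D_A,D_B,D_Z$ be the relative entropies of $A_1,B_\sigma,Z_\sigma$ with respect to the centered white Gaussian laws with variances $a,b,c$. The claim is equivalent to $D_Z\le D_A+D_B$.

For $r\ge1$, set
$$t_A=ra-p_1,\qquad t_B=rb-p_2,\qquad t_Z=rc-p_1-p_2 .$$
Then $t_A,t_B\le t_Z$. Let $u_A=ra\rho_{A_{t_A}}-A_{t_A}$, and define $u_B,u_Z$ in the same way. Differentiating the relative entropy with (F1) and (F2) gives
$$2D_A=\int_1^\infty\frac{\|u_A\|^2}{ar^2}\,dr,$$
and likewise for $B$ and $Z$. It therefore suffices to prove
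$$\|u_Z\|^2/c\le\|u_A\|^2/a+\|u_B\|^2/b.\tag{4}$$

By (F2), $\mathbb E[u_A\mid Z_{t_Z}]=p_1\rho_{Z_{t_Z}}-\mathbb E[X_1\mid Z_{t_Z}]$, and similarly for $u_B$. Hence $\mathbb E[u_A+u_B\mid Z_{t_Z}]=u_Z$. Put
$$w_A=\mathbb E[u_Z\mid X_1,N_{t_A}],\qquad w_B=\mathbb E[u_Z\mid X_2,N_{t_B}].$$
By Cauchy–Schwarz,
$$\|u_Z\|^4=\big(\mathbb E\,u_A\cdot w_A+\mathbb E\,u_B\cdot w_B\big)^2\le\Big(\frac{\|u_A\|^2}a+\frac{\|u_B\|^2}b\Big)\big(a\|w_A\|^2+b\|w_B\|^2\big).\tag{5}$$

Let $G_0=\mathbb E[u_Z\mid N]$ and $G_k=\mathbb E[u_Z\mid X_k,N]-G_0$, where $N$ is the whole noise path. These are orthogonal components of $u_Z$, and $G_0$ is a centered function of $N_{t_Z}$. By (F4) with $k=1$,
$$\|w_A\|^2\le\|G_1\|^2+\frac{t_A}{t_Z}\|G_0\|^2,\qquad\|w_B\|^2\le\|G_2\|^2+\frac{t_B}{t_Z}\|G_0\|^2 .$$

The quantity $ct_Z-at_A-bt_B$ is affine in $r$. At $r=1$ it equals $p_1(\sigma-1)-1\ge0$. Its slope is $c^2-a^2-b^2=2p_1(b-1)-1>0$. So it is nonnegative. Since also $a,b\le c$, we obtain $a\|w_A\|^2+b\|w_B\|^2\le c\|u_Z\|^2$. With (5), this proves (4). ∎

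Taking $p=P$ proves Theorem 3 when $P_1\ge h/(1-h)$, because $\nabla\varphi_\theta\ge0$ and $v\le P$.

### D. The Leakage of a Weak User

Assume now that $\sigma\ge100$, and fix the constants
$$\tau=\tfrac32,\qquad\kappa=\tfrac3{10},\qquad\Lambda=\frac{\tau^2}{\kappa\sigma}\le0.075 .$$
Choose an orthonormal basis in which $J(A_\tau)$ is diagonal. For each coordinate $i$, which we suppress from the notation, put
$$\alpha=Q_i(X_1,\tau),\qquad\xi=\operatorname{Var}X_{1,i}-\alpha,\qquad q=\operatorname{Var}X_{2,i},\qquad s=\alpha+\xi+q,$$
$$x=\sigma+s,\qquad y=s-Q_i(X_1+X_2,\sigma),\qquad L=\int_\sigma^\infty\big[J_{ii}(B_t)-J_{ii}(Z_t)\big]dt .$$
By (F3), all these quantities are nonnegative, and $\alpha\le s-y$. The quantities $\xi$ and $y$ measure the gap between true and effective power.

By (F1), the leakage term is $\mathcal H(Z_\sigma)-\mathcal H(B_\sigma)=\sum_iL$. The maximum entropy bound, (F1) and (F3) give
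$$\mathcal H(A_1)\le\sum_i\Big[\ln(\tau+\alpha+\xi)-\int_1^\tau\frac{dt}{\alpha+t}\Big]\le\sum_i\Big[\ln(1+\alpha)+\frac\xi\tau\Big].$$
Together with (3), this yields
$$\Phi_\theta\le\sum_i\Big\{\theta\Big[\ln(1+\alpha)+\frac\xi\tau-L\Big]+(1-\theta)g(s-y)\Big\}.\tag{6}$$

**Lemma 5.** Put $b=x-\alpha$. Then:

* (a) If $2\alpha b\ge\Lambda$, then $L+\kappa\xi\ge\ell(\alpha,x)$.
* (b) In all cases, $L+\kappa\xi\ge\ell(\alpha,x)-\Lambda y/(3b^3)$.
* (c) For every $r\ge x$, $L+\kappa\xi\ge\alpha/r-\Lambda y/(3r^3)$.

*Proof.* Fix $t\ge\sigma$. Write $\rho_A,\rho_B,\rho_Z$ for the $i$th components of the scores of $A_\tau,B_t,Z_t$. Put $J_B=\|\rho_B\|^2$, $J_Z=\|\rho_Z\|^2$, and
$$\zeta=(\tau+\alpha)\rho_A-N_{\tau,i}.$$
By (F2),
$$\mathbb E\zeta=0,\qquad\|\zeta\|^2=\alpha,\qquad\|\zeta-X_{1,i}\|^2=\xi,\qquad\mathbb E[\zeta\mid Z_t]=\alpha\rho_Z .$$
Since $J(A_\tau)$ is diagonal, $\zeta$ is also orthogonal to *every* coordinate of $N_\tau$. Thus
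$$F=\mathbb E[\zeta\mid N_\tau]=\mathbb E[\zeta-X_{1,i}\mid N_\tau]$$
is orthogonal to all polynomials of degree less than 2, and $\|F\|^2\le\xi$.

Given the noise path, $\zeta$ is independent of any square integrable function $G$ of $B_t$. So (F4) with $k=2$ gives
$$|\mathbb E\zeta G|\le(\tau/t)\sqrt\xi\,\|G\| .$$
Take $G=\beta\rho_B-B_{t,i}$ with $\beta>0$, and note that $\mathbb E\zeta B_{t,i}=0$. Since $\mathbb E[\beta\rho_B+\zeta\mid Z_t]=(\beta+\alpha)\rho_Z$, we obtain
$$(\beta+\alpha)^2J_Z\le\beta^2J_B+\alpha+\frac{2\tau}t\sqrt{\xi D},\qquad D=\|G\|^2=\beta^2J_B-2\beta+q+t.\tag{7}$$

*Part (a).* Take $\beta=s-\alpha+t$. Put $c=\beta+\alpha$ and $j=J_B-1/\beta$. Then $D=\beta^2j-\xi$, so $j\ge0$. By (7),
$$J_B-J_Z\ge\frac1\beta-\frac1c+\frac{(c^2-\beta^2)j-2(\tau/t)\beta\sqrt{\xi j}}{c^2}\ge\frac1\beta-\frac1c-\frac{\tau^2\xi}{2\alpha b\,t^2}.$$
The second step minimizes over $j$ and uses $\beta\le c$ and $c^2-\beta^2\ge2\alpha b$. Integrating over $t\ge\sigma$ gives $L\ge\ell(\alpha,x)-\kappa\xi\Lambda/(2\alpha b)$, which proves (a).

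*Parts (b) and (c).* Take $\beta=1/J_B$, so that $D=q+t-\beta$. By (7) and the inequality $u^2/(u+d)\ge u-d$,
$$1/J_Z\ge\beta+\alpha-(2\tau/t)\sqrt{\xi D}.$$
Let $\delta_t=\max\{0,\beta+\alpha-1/J_Z\}$. Since $J_Z\le J_B$, we have $\delta_t\le\alpha$. If $\delta_t>0$, then (F3) gives
$$D<q+t+\alpha-1/J_Z\le s-Q_i(X_1+X_2,t)\le y .$$
Hence in all cases $\delta_t\le2\tau\sqrt{\xi y}/t$.

Now $1/J_B\le1/J_Z-(\alpha-\delta_t)$ and $1/J_Z\le s+t$. Therefore
$$J_B-J_Z\ge\frac1{s+t-\alpha+\delta_t}-\frac1{s+t}.\tag{8}$$
The right side of (8) is at least each of
$$\frac1{s+t-\alpha}-\frac1{s+t}-\frac{\delta_t}{(s+t-\alpha)^2}\qquad\text{and}\qquad\frac{\alpha-\delta_t}{(s+t)^2}.$$
For (b), integrate the first expression over $t\ge\sigma$. For (c), integrate the second over $t\ge r-s$, and discard the nonnegative part of $L$ before that time. With $m=b$ in the first case and $m=r$ in the second, Cauchy–Schwarz bounds the integral of the $\delta_t$ term by
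$$2\tau\sqrt{\xi y}\,\Big(\frac1\sigma\Big)^{1/2}\Big(\frac1{3m^3}\Big)^{1/2}\le\kappa\xi+\frac{\Lambda y}{3m^3}.$$
This proves (b) and (c). ∎

The next lemma compares each coordinate with Gaussian inputs whose total power is at least $s-y$. Let $\nu\ge0.97$, $\eta\ge0$ and $c_0=x-y$. Define
$$\omega(u,c)=\ln(1+u)-\nu u-\ell(u,c)-\eta(c-c_0).$$
Call $(u,c)$ *admissible* if $c\ge c_0$ and $0\le u\le c-\sigma$. Let $\Omega$ be the supremum of $\omega$ over admissible pairs.

**Lemma 6.** The quantity $E=\ln(1+\alpha)-\nu\alpha-\kappa\xi-L-\eta y$ satisfies $E\le\Omega$.

*Proof.* Put $\varepsilon=1-\nu\le0.03$. We have $\Omega\ge\omega(0,c_0)=0$ and $E\le\varepsilon\alpha-\eta y$. So we may assume $\varepsilon>0$.

Suppose that $r\ge x$ and $\varepsilon r\ge1$. Then the pair $u=\varepsilon-1/(2r)$, $c=2r+u$ is admissible, and $c\le2.01r$. Using $\ln(1+u)\ge u-u^2/2$ and $\ell(u,c)\le u/(2r)$, we get
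$$\Omega\ge\frac12\Big(\varepsilon-\frac1{2r}\Big)^2-\eta(2.01r-c_0).\tag{9}$$

*Case 1: $\varepsilon x\le1$.* Take $r=1/\varepsilon$. Lemma 5(c) gives $E\le y(0.025/r^3-\eta)$. If $\eta\ge0.025/r^3$, then $E\le0\le\Omega$. Otherwise, $E\le0.025/r^2$ because $y\le r$, while (9) gives
$$\Omega\ge(0.125-2.01\cdot0.025)/r^2>0.025/r^2 .$$

*Case 2: $\varepsilon x>1$ and $2\alpha b\ge\Lambda$.* Lemma 5(a) gives $E\le\omega(\alpha,x)$, and $(\alpha,x)$ is admissible.

*Case 3: $\varepsilon x>1$ and $2\alpha b<\Lambda$.* Since $b\ge100$, we have $x/b<1.001$. Thus $\alpha\le0.04/x$, and Lemma 5(b) gives
$$E\le\omega(\alpha,x)+0.03\,y/x^3 .$$
Put $z=\varepsilon x>1$ and $u=\alpha c_0/x$. The pair $(u,c_0)$ is admissible because $u\le\alpha\le s-y$. Also $\ell(u,c_0)=\ell(\alpha,x)$. The function $\ln(1+u)-\nu u$ has slope at most $\varepsilon$, so
$$\omega(u,c_0)-\omega(\alpha,x)\ge\eta y-\varepsilon(\alpha-u)\ge y\,(\eta-0.04z/x^3).$$
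If $\eta x^3\ge0.04z+0.03$, it follows that $E\le\omega(u,c_0)\le\Omega$.

Otherwise, use (9) with $r=x$, together with $E\le0.04z/x^2-\eta y$. This gives
$$x^2(\Omega-E)\ge\tfrac12\big(z-\tfrac12\big)^2-1.01(0.04z+0.03)-0.04z .$$
The right side equals $0.0143$ at $z=1$ and increases for $z\ge1$. ∎

### E. Completion of the Proof of Theorem 3

It remains to treat $\theta>0$ and $P_1<h/(1-h)$. Let $\lambda=(\lambda_1,\lambda_2)\ge0$ be a supergradient of $\mathcal V_\theta$ at $P$. Then
$$\varphi_\theta(p)-\lambda\cdot p\le\Gamma:=\mathcal V_\theta(P)-\lambda\cdot P\qquad\text{for all }p\ge0.\tag{10}$$
Put $\nu=(\lambda_1-\lambda_2)/\theta$ and $\eta=\lambda_2/\theta$.

We first show that $\nu\ge1-3h$. Let $P_\Sigma=P_1+P_2$, let $r=\min\{P_\Sigma,h/(1-h)\}>P_1$, and put $P^*=(r,P_\Sigma-r)$. We claim that there is a $\lambda^*\ge0$ with $\lambda_1^*-\lambda_2^*\ge\theta(1-3h)$ and
$$\varphi_\theta(p)\le\varphi_\theta(P^*)+\lambda^*\cdot(p-P^*)\qquad\text{for all }p\ge0.\tag{11}$$

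* If $r=h/(1-h)$, take $\lambda^*=\nabla\varphi_\theta(P^*)$. Then (11) is Lemma 4 for Gaussian inputs, and
$$\lambda_1^*-\lambda_2^*=\theta\Big(\frac1{1+r}-\frac1{\sigma+P_\Sigma-r}\Big)\ge\theta(1-2h).$$
* Otherwise $r=P_\Sigma$. Take $\lambda^*=\big(g'(r),\,(1-\theta)g'(r)+\theta h\big)$. Then (11) follows from $2f_1(p)\le g(p_1)+hp_2$ and the concavity of $g$. Moreover $g'(r)\ge1-2h$, so $\lambda_1^*-\lambda_2^*\ge\theta(1-3h)$.

Averaging (11) over schedules gives $\mathcal V_\theta(P)\le\varphi_\theta(P^*)+\lambda^*\cdot(P-P^*)$. Combining this with (10) at $P^*$ gives $(\lambda-\lambda^*)\cdot(P^*-P)\ge0$. Since $P^*-P=(r-P_1)(1,-1)$, we conclude that $\nu\ge1-3h\ge0.97$. In particular, $\nu-1/\tau\ge\kappa$.

Now subtract the power costs from (6). In each coordinate,
$$\lambda_1(\alpha+\xi)+\lambda_2q=\theta\nu(\alpha+\xi)+\theta\eta y+\lambda_2(s-y).$$
With $M=(1-\theta)g(s-y)-\lambda_2(s-y)$, Lemma 6 therefore gives
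$$\Phi_\theta-n\lambda\cdot v\le\sum_i(M+\theta E)\le\sum_i(M+\theta\Omega).$$

For an admissible pair $(u,c)$, consider the powers $p=(u,c-\sigma-u)$. Their sum is at least $s-y$, and $g$ is increasing. Hence
$$M+\theta\omega(u,c)\le\varphi_\theta(p)-\lambda\cdot p\le\Gamma .$$
It follows that $\Phi_\theta\le n(\Gamma+\lambda\cdot v)\le n\mathcal V_\theta(P)$. This proves Theorem 3, and with it Theorem 2. ∎

## V. Numerical Results and Observations

If both powers are at least $h/(1-h)$, Lemma 4 shows that the constant schedule suffices, whatever the value of $h$. At lower powers it may not.

**Corollary 2.1.** If $h\le1/100$ and $2P_1(P_2+\sigma-1)<1$, the region of [5] is a proper subset of $\mathcal C(P)$.

*Proof.* The determinant of the Hessian of $f_1$ at $P$ has the sign of $2P_1(P_2+\sigma-1)-1$, so the Hessian is indefinite. Alternating between $P+w$ and $P-w$, for a suitable small $w$, makes $\mathbb Ef_1>f_1(P)$. Since $P_1<\sigma-1$, we have $f_{12}(P)>f_1(P)$. The sum constraint therefore remains slack, and the largest $R_1$ strictly increases. ∎

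The gain is small in absolute terms. For $h=0.01$ and $P=(0.0025,50)$, constant powers give $R_1=1.2401\times10^{-3}$. Sending at twice the power for half of the time gives $1.2406\times10^{-3}$. Without secrecy the rate is $1.2484\times10^{-3}$.

Scheduling does, however, change the order of the cost of secrecy. Fix $P_2$ and let $P_1\to0$. Constant powers give
$$R_1=\frac{P_1}2\Big(1-\frac1{\sigma+P_2}\Big)+O(P_1^2).$$
If both users spend all their energy in the same fraction $\sqrt{P_1P_2/2}$ of the block, they obtain
$$R_1=\frac{P_1}2-\frac{P_1^{3/2}}{\sqrt{2P_2}}+O(P_1^2).$$

Finally, consider $K$ users with positive powers. For a set $\mathcal S$ of users, write $R_{\mathcal S}$ and $P_{\mathcal S}$ for their total rate and total power.

**Corollary 2.2.** Let $h\le1/100$, and let $\mathcal S$ be a nonempty proper subset of the users. The set of pairs $(R_{\mathcal S},R_{\mathcal S^c})$ achievable with perfect collective secrecy is $\mathcal G(P_{\mathcal S},P_{\mathcal S^c})$.

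*Proof.* For the converse, treat each group as one user. The proof of Theorem 2 uses only the independence and the variances of the two inputs. For achievability, give each pair $(k,l)\in\mathcal S\times\mathcal S^c$ a fraction $P_kP_l/(P_{\mathcal S}P_{\mathcal S^c})$ of the time. During that time the pair uses Theorem 1 with powers $(P_{\mathcal S},P_{\mathcal S^c})$. Each user then meets its own power constraint. ∎

This determines the weighted secrecy sum capacity of the $K$-user channel whenever the weights take at most two values.

## VI. Conclusions

We have found the secrecy capacity region of the two-user degraded GMAC-WT at all powers when $h\le1/100$. It is achieved by Gaussian codebooks with a common power schedule, and it can be strictly larger than the constant-power region.

The result does not cover every parameter. We expect $\mathcal C(P)=\mathcal G(P)$ for all $h<1$, but have not proved it when $h>1/100$ and one power is below $h/(1-h)$. For three or more users we obtain the two-group tradeoffs but not the whole region, because Lemma 5 needs a different basis for each group. Partial secrecy and the individual secrecy constraints of [5] are not treated here.
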